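\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Psp}{\mathbf{PSPACE}}
\newcommand{\AEXP}{\mathbf{AEXP_{pol}}}
\newcommand{\EXPSP}{\mathbf{EXPSPACE}}
\newcommand{\TOWER}{\mathbf{TOWER}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\A}{\mathsf{A}}\newcommand{\Ab}{\overline{\mathsf{A}}}
\newcommand{\Lm}{\mathsf{L}}\newcommand{\Lb}{\overline{\mathsf{L}}}
\newcommand{\B}{\mathsf{B}}\newcommand{\Bb}{\overline{\mathsf{B}}}
\newcommand{\E}{\mathsf{E}}\newcommand{\Eb}{\overline{\mathsf{E}}}
\newcommand{\D}{\mathsf{D}}\newcommand{\Db}{\overline{\mathsf{D}}}
\newcommand{\Om}{\mathsf{O}}\newcommand{\Ob}{\overline{\mathsf{O}}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\Ku}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\f}[1]{\mathit{#1}}
\DeclareMathOperator{\supp}{supp}
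\DeclareMathOperator{\Suf}{Suf}
\DeclareMathOperator{\fst}{fst}
\DeclareMathOperator{\lst}{lst}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\wrap}{wrap}
\DeclareMathOperator{\occ}{occ}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Complexity of Model Checking for All Fragments of\\
the Interval Temporal Logic HS with Regular Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the complexity of model checking (MC) for every fragment of Halpern and Shoham's interval temporal logic $\HS$, under the state-based semantics with regular expressions as atoms. Bozzelli, Molinari, Montanari, and Peron proved that MC for the two fragments $\A\Ab\B\Bb\,\Eb$ and $\A\Ab\E\Bb\,\Eb$ is complete for $\AEXP$, that is, alternating exponential time with polynomially many alternations. We extend their theorem to all $4096$ sets of modalities. Each set gives a problem that is complete for $\Psp$, $\AEXP$, $\EXPSP$, or $\TOWER$, and the class depends only on the directions in which the modalities can move the two endpoints of an interval. All lower bounds hold over one fixed Kripke structure with two states. In particular, \emph{overlaps} alone is $\AEXP$-complete, \emph{contains} alone is $\EXPSP$-complete, and either of them together with its inverse is $\TOWER$-complete. The boundary between the elementary and the $\TOWER$-complete fragments is the same under the homogeneity assumption.
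\end{abstract}

\section{Introduction}

Model checking (MC) asks whether the behaviours of a system, usually given as a finite Kripke structure, meet a logical specification. In interval temporal logics, a specification speaks about stretches of a computation instead of single states. The reference logic of this kind is Halpern and Shoham's $\HS$~\cite{HS91}. Its twelve modalities correspond to Allen's relations \emph{meets} ($\A$), \emph{before} ($\Lm$), \emph{started-by} ($\B$), \emph{finished-by} ($\E$), \emph{contains} ($\D$), \emph{overlaps} ($\Om$), and their inverses. In the state-based semantics, intervals are the finite paths of the structure, and time branches in both directions.

The problem was first studied in this semantics under the \emph{homogeneity assumption}, where a proposition letter is true on a path when it is true at all its states. Molinari et al.~\cite{MMMPP16} gave a non-elementary algorithm for full $\HS$. Bozzelli et al.\ showed that MC is $\EXPSP$-hard for $\B\E$~\cite{BMMPS19} and $\Psp$-complete for $\D$~\cite{BMMPS22}. Bozzelli, Montanari, and Peron~\cite{BMP21} obtained non-elementary lower bounds on the certificates used by a general MC algorithm, but these bounds do not apply to the problem itself. Indeed, Della Monica, Montanari, Puppis, and Sala~\cite{DMPS23} later proved that satisfiability of $\B\E$ under homogeneity is only $\EXPSP$-complete.

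Lomuscio and Michaliszyn~\cite{LM16} proposed to label intervals by regular expressions, which subsume homogeneity. In the state-based version of this setting, Bozzelli, Molinari, Montanari, and Peron~\cite{SEFM17} proved a non-elementary upper bound for full $\HS$, and $\Psp$-completeness for $\A\Ab\B\Bb$, $\A\Ab\E\Eb$, and their sub-fragments. Our starting point is their theorem~\cite{BMMP17} that MC is $\AEXP$-complete for $\A\Ab\B\Bb\,\Eb$ and $\A\Ab\E\Bb\,\Eb$, with hardness for $\B\Eb$ and $\E\Bb$ (see also~\cite{BMMP20}). Table~\ref{tab:overview} shows some of the gaps left by these results.

In this paper, we close the gaps for all fragments. Apart from $\A$, $\Lm$, and their inverses, each modality combines one or two of four basic actions: shortening a path on the right ($\B$) or on the left ($\E$), and extending it on the right ($\Bb$) or on the left ($\Eb$). We call the set of actions used by a fragment its \emph{support}, and we prove that the support alone determines the complexity (Theorem~\ref{thm:main}). For instance, $\D\Db$ and $\Om\Ob$, which can never move one endpoint without moving the other, are as hard as full $\HS$, even under homogeneity.

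The main upper bound rests on a \emph{bounded-width property}: in the absence of left extensions, a formula has a deterministic automaton in which the suffixes of any one path reach only exponentially many states. The main lower bound encodes Stockmeyer's nested counters~\cite{Sto74}. The difficulty there is that a formula cannot see where an extension of a path begins. We get around it by reading a bit of a counter from the set of legal completions of a truncated copy.

\begin{table}[t]
\centering
\caption{MC with regular expressions for some representative fragments.}\label{tab:overview}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Fragments & Bounds from \cite{SEFM17,BMMP17} & Theorem~\ref{thm:main}\\
\hline\hline
Full $\HS$ & non-elem., $\EXPSP$-hard & $\TOWER$-complete\\
$\D\Db$, $\Om\Ob$ & non-elem., $\Psp$-hard & $\TOWER$-complete\\
\hline
$\A\Ab\B\Bb\E$, $\A\Ab\B\E\Eb$, $\B\E$ & non-elem., $\EXPSP$-hard & $\EXPSP$-complete\\
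$\D$, $\B\Om$, $\E\Ob$ & non-elem., $\Psp$-hard & $\EXPSP$-complete\\
\hline
$\A\Ab\B\Bb\,\Eb$, $\A\Ab\E\Bb\,\Eb$ & $\AEXP$-complete & (unchanged)\\
$\Om$, $\Ob$, $\B\Db$, $\E\Db$ & in $\AEXP$, $\Psp$-hard & $\AEXP$-complete\\
\hline
$\A\Ab\,\Bb\,\Eb$ & in $\AEXP$, $\Psp$-hard & $\Psp$-complete\\
$\A\Ab\B\Bb$, $\A\Ab\E\Eb$ & $\Psp$-complete & (unchanged)\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:prelim} fixes the notation and states the classification. Section~\ref{sec:width} proves the bounded-width property, and Section~\ref{sec:upper} gives the new upper bounds. Sections~\ref{sec:aexp}, \ref{sec:expspace}, and~\ref{sec:tower} contain the lower bounds for $\AEXP$, $\EXPSP$, and $\TOWER$. Section~\ref{sec:final} transfers them to a fixed structure and assembles the proof.

\section{Preliminaries}\label{sec:prelim}

We write $[i,j]$ for the set of integers from $i$ to $j$. For a non-empty word $w$, the first and last letters are $\fst(w)$ and $\lst(w)$, and $\Suf(w)$ is the set of non-empty suffixes of $w$, \emph{including} $w$.

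Let $T_0=1$ and $T_{k+1}=2^{T_k}$. The class $\TOWER$~\cite{Sch16} consists of the problems decidable in time $T_{g(n)}$ for some elementary function $g$. Hardness for $\TOWER$ refers, as usual, to elementary reductions; for the other classes it refers to polynomial-time reductions. The class $\AEXP$ consists of the problems decidable by alternating machines in exponential time with polynomially many alternations.

\subsection{Kripke structures and regular expressions}

A (finite) \emph{Kripke structure} $\Ku=(\f{AP},S,R,\mu,s_0)$ has proposition letters $\f{AP}$, states $S$, transitions $R\subseteq S\times S$, a labelling $\mu:S\to 2^{\f{AP}}$, and an initial state $s_0$. A \emph{trace} is a non-empty finite path $\rho$ of $(S,R)$, seen as a word over $S$, and $\mu(\rho)$ is its sequence of labels.

Regular expressions are built from $\varepsilon$ and propositional formulas over $\f{AP}$ by union, concatenation, and star. An expression $r$ defines a language $\mathcal L(r)$ over $2^{\f{AP}}$. We fix a standard nondeterministic automaton $\mathcal A_r$ for it, with at most $2|r|$ states and no $\varepsilon$-transitions.

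For an alphabet $\Sigma$, the structure $\Ku_\Sigma$ has the letters as states, all possible transitions, and the labelling $\mu(a)=\{a\}$. Its traces are all the non-empty words over $\Sigma$. We write $\Ku_2$ for $\Ku_{\{0,1\}}$ with initial state $1$.

\subsection{The logic $\HS$ and the support of a fragment}

Formulas are given by $\psi::=r\mid\neg\psi\mid\psi\wedge\psi\mid\ex X\psi$, where $r$ is a regular expression and $X$ is one of the twelve modalities. We put $[X]\psi=\neg\ex X\neg\psi$, and $|\psi|$ is the length of $\psi$. A trace $\rho$ satisfies $r$ if $\mu(\rho)\in\mathcal L(r)$. It satisfies $\ex X\psi$ if $\psi$ holds on some trace $\rho'$ that is \emph{$X$-related} to $\rho$, as defined in Table~\ref{tab:mod}. We write $\Ku\models\varphi$ if every trace starting at $s_0$ satisfies $\varphi$, and MC is the problem of deciding this. MC \emph{under homogeneity} is the special case where every atom has the form $p^*$ with $p\in\f{AP}$.

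\begin{table}[t]
\centering
\caption{When $\rho'$ is $X$-related to $\rho$. The words $u,z$ are non-empty and $|v|\ge2$.}\label{tab:mod}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c||c|l|c|}
\hline
$X$ & Condition & $\supp(X)$ & $X$ & Condition & $\supp(X)$\\
\hline
$\A$ & $\lst(\rho)=\fst(\rho')$ & $\emptyset$ & $\Ab$ & $\lst(\rho')=\fst(\rho)$ & $\emptyset$\\
$\Lm$ & $(\lst(\rho),\fst(\rho'))\in R^+$ & $\emptyset$ & $\Lb$ & $(\lst(\rho'),\fst(\rho))\in R^+$ & $\emptyset$\\
$\B$ & $\rho=\rho'z$ & $\{\B\}$ & $\Bb$ & $\rho'=\rho z$ & $\{\Bb\}$\\
$\E$ & $\rho=u\rho'$ & $\{\E\}$ & $\Eb$ & $\rho'=u\rho$ & $\{\Eb\}$\\
$\D$ & $\rho=u\rho'z$ & $\{\B,\E\}$ & $\Db$ & $\rho'=u\rho z$ & $\{\Bb,\Eb\}$\\
$\Om$ & $\rho=uv,\ \rho'=vz$ & $\{\E,\Bb\}$ & $\Ob$ & $\rho=vz,\ \rho'=uv$ & $\{\B,\Eb\}$\\
\hline
\end{tabular}
\end{table}

With $\f{long}=\top\cdot\top\cdot\top^*$, we have the equivalences
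\begin{equation}\label{eq:def}
\begin{aligned}
\ex\D\psi&\equiv\ex\B\ex\E\psi, & \ex\Db\psi&\equiv\ex\Bb\ex\Eb\psi,\\
\ex\Om\psi&\equiv\ex\E(\f{long}\wedge\ex\Bb\psi), & \ex\Ob\psi&\equiv\ex\B(\f{long}\wedge\ex\Eb\psi),\\
\ex\Lm\psi&\equiv\ex\A(\f{long}\wedge\ex\A\psi),\qquad & \ex\Lb\psi&\equiv\ex\Ab(\f{long}\wedge\ex\Ab\psi).
\end{aligned}
\end{equation}
The \emph{mirror image} of a formula reverses its regular expressions and swaps $\B$ with $\E$, $\Bb$ with $\Eb$, and each of $\A,\Lm,\Om$ with its inverse. A trace satisfies a formula iff the reversed trace, in the reversed structure, satisfies the mirror image.

\begin{definition}[Support]
A \emph{fragment} is a set $\F$ of modalities, identified with the formulas that use only these. Its \emph{support} $\supp(\F)$ is the union of the sets $\supp(X)$, for $X\in\F$, given in Table~\ref{tab:mod}. The support is \emph{full} if it equals $\{\B,\E,\Bb,\Eb\}$.
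\end{definition}

\begin{theorem}[Classification]\label{thm:main}
For every fragment $\F$, the first of the following cases that applies gives the complexity of MC for $\F$.
\begin{enumerate}
\item If $\supp(\F)$ is full, it is $\TOWER$-complete.
\item If $\supp(\F)\supseteq\{\B,\E\}$, it is $\EXPSP$-complete.
\item If $\supp(\F)\supseteq\{\B,\Eb\}$ or $\supp(\F)\supseteq\{\E,\Bb\}$, it is $\AEXP$-complete.
\item Otherwise, it is $\Psp$-complete.
\end{enumerate}
The same classification holds when the structure is fixed to be $\Ku_2$. Moreover, MC for $\F$ under homogeneity (with the structure as part of the input) is $\TOWER$-complete if $\supp(\F)$ is full, and is in $\EXPSP$ otherwise.
\end{theorem}

We use two known upper bounds: MC is in $\Psp$ for $\A\Ab\B\Bb$ and $\A\Ab\E\Eb$~\cite{SEFM17}, and it is in $\AEXP$ for $\A\Ab\B\Bb\,\Eb$ and $\A\Ab\E\Bb\,\Eb$~\cite{BMMP17}.

\section{Bounded-width property for $\A\Ab\B\Bb\E$}\label{sec:width}

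In this section, we define the information needed to evaluate an $\A\Ab\B\Bb\E$ formula while reading a trace from left to right, and we bound its size. Fix a Kripke structure $\Ku$.

\begin{definition}[Profile]
The \emph{$\psi$-profile} $\pi_\psi(\rho)$ of a trace $\rho$ consists of a \emph{bit}, which is the truth value of $\psi$ on $\rho$, and a \emph{memory}. The memory is:
\begin{itemize}
\item for $\psi=r$, the set of states that $\mathcal A_r$ can reach from an initial state by reading $\mu(\rho)$;
\item for $\psi=\neg\chi$, $\ex\B\chi$, or $\ex\Bb\chi$, the profile $\pi_\chi(\rho)$;
\item for $\psi=\chi\wedge\chi'$, the pair $(\pi_\chi(\rho),\pi_{\chi'}(\rho))$;
\item for $\psi=\ex\E\chi$, the set $\{\pi_\chi(\nu)\mid\nu\in\Suf(\rho)\}$;
\item for $\psi=\ex\A\chi$ or $\ex\Ab\chi$, empty.
\end{itemize}
\end{definition}

Each occurrence of $\ex\E$ introduces a powerset, but the next lemma shows that only small sets arise. It is related to the observation of~\cite{DMPS23} that, for $\B\E$ under homogeneity, truth values on overlapping intervals are strongly correlated.

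\begin{lemma}[Bounded width]\label{lem:width}
For every $\A\Ab\B\Bb\E$ formula $\psi$ and trace $\rho$, the traces in $\Suf(\rho)$ have at most $4^{|\psi|}$ distinct $\psi$-profiles.
\end{lemma}
\begin{proof}
Fix $\rho$, let $W(\psi)$ be the number in question, and argue by induction on $\psi$. For an atom $r$, the memory determines the bit, so $W(r)\le2^{2|r|}$. Likewise, $W(\chi\wedge\chi')\le W(\chi)W(\chi')$. For $\neg\chi$, $\ex\B\chi$, and $\ex\Bb\chi$ there are at most $2W(\chi)$ profiles, and for $\ex\A\chi$ and $\ex\Ab\chi$ there are at most two.

Let $\psi=\ex\E\chi$. The sets $\Suf(\nu)$, for $\nu\in\Suf(\rho)$, are linearly ordered by inclusion. Hence the memories of the suffixes of $\rho$ form a chain of non-empty subsets of a set with $W(\chi)$ elements. Such a chain has at most $W(\chi)$ members, so $W(\psi)\le2W(\chi)$.
\end{proof}

We write profiles as strings, with sets as sorted lists without repetitions. For the subformulas of a formula $\varphi$, every list has at most $4^{|\varphi|}$ items. Each operator thus multiplies the maximal length of a profile by $O(4^{|\varphi|})$, which gives the following.

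\begin{proposition}\label{prop:size}
For all subformulas $\psi$ of an $\A\Ab\B\Bb\E$ formula $\varphi$ and all traces $\rho$, the profile $\pi_\psi(\rho)$ has length at most $\lambda=2^{c|\varphi|^2}$, where $c$ is an absolute constant.
\end{proposition}

\section{Space bounds on MC for $\A\Ab\B\Bb\E$ and $\A\Ab\,\Bb\,\Eb$}\label{sec:upper}

In this section, we first turn profiles into an algorithm. We then treat the fragment that cannot shorten traces.

\begin{theorem}\label{thm:expup}
MC for $\A\Ab\B\Bb\E$ and for $\A\Ab\B\E\Eb$ is in $\EXPSP$.
\end{theorem}
\begin{proof}
Let $\varphi$ be an $\A\Ab\B\Bb\E$ formula. By induction on its subformulas $\psi$, we define procedures $\f{init}_\psi$ and $\f{upd}_\psi$ such that
\[
\f{init}_\psi(s)=\pi_\psi(s)\qquad\text{and}\qquad \f{upd}_\psi(\pi_\psi(\rho),s)=\pi_\psi(\rho s)\quad\text{whenever $\rho s$ is a trace.}
\]
They return a dummy string if the input is malformed or the result is longer than $\lambda$. By Proposition~\ref{prop:size}, this never happens on the displayed inputs.

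Given the procedures for $\psi$, let $G_\psi$ be the following graph. Its vertices are the pairs $(t,s)$ of a string of length at most $\lambda$ and a state. For $(s,s')\in R$, there is an edge from $(t,s)$ to $(\f{upd}_\psi(t,s'),s')$. Call $(t,s)$ \emph{true} if the bit of $t$ is $1$, and let $v_s=(\f{init}_\psi(s),s)$. The vertices reachable from $(\pi_\psi(\rho),\lst(\rho))$ in at least one step are exactly the pairs $(\pi_\psi(\rho'),\lst(\rho'))$ such that $\rho$ is a proper prefix of the trace $\rho'$.

Atoms are handled by the subset construction, and Boolean connectives componentwise. In the other cases, with $s$ the state being read, we proceed as follows.
\begin{itemize}
\item $\ex\B\chi$: the procedures for $\chi$ give the memory. The bit is initially $0$. The new bit is the disjunction of the old bit and the bit of the old $\chi$-profile.
\item $\ex\E\chi$: the initial profile is $(0,\{\f{init}_\chi(s)\})$. To update a memory $m$, compute $m'=\{\f{upd}_\chi(t,s)\mid t\in m\}$. The new memory is $m'\cup\{\f{init}_\chi(s)\}$. For the new bit we need the $\chi$-profiles of the \emph{proper} suffixes of $\rho s$; this is explained below.
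\item $\ex\Bb\chi$: the procedures for $\chi$ give the new memory $t$. The bit is $1$ iff a true vertex of $G_\chi$ is reachable from $(t,s)$ in at least one step.
\item $\ex\A\chi$: the bit is $1$ iff a true vertex of $G_\chi$ is reachable from $v_s$.
\item $\ex\Ab\chi$: the initial bit is $1$ iff a true vertex of the form $(t,s)$ is reachable in $G_\chi$ from some $v_{s'}$. Updates keep the bit.
\end{itemize}

The set $m'$ mixes the $\chi$-profile of $\rho s$ with those of its proper suffixes. To separate them, we run the construction with a slightly richer memory for $\ex\E\chi$, namely the pair
\[
m(\rho)=\{\pi_\chi(\nu)\mid\nu\in\Suf(\rho)\},\qquad m^-(\rho)=\{\pi_\chi(\nu)\mid\nu\in\Suf(\rho),\ \nu\ne\rho\},
\]
where $\pi_\chi$ now denotes the enriched profile. The second set is initially empty, and both sets are updated by the rule above. The bit is $1$ iff some element of $m^-(\rho)$ has bit $1$. Lemma~\ref{lem:width} remains true for enriched profiles. Indeed, as $\nu$ runs through $\Suf(\rho)$ by increasing length, both $m(\nu)$ and $m^-(\nu)$ grow, and the sum of their sizes lies in $[1,2W(\chi)]$. So there are at most $2W(\chi)$ pairs, and the pair determines the bit. Hence Proposition~\ref{prop:size} remains true as well.

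By Savitch's theorem, a reachability test takes space polynomial in $\lambda+|\Ku|$, in addition to the space for one call to the procedures of $\chi$. The recursion depth is at most $|\varphi|$, so the total space is exponential. Finally, $\Ku\models\varphi$ iff every vertex of $G_\varphi$ reachable from $v_{s_0}$ is true.

Starting from all the vertices $v_s$, the same algorithm decides whether \emph{all} traces satisfy a formula. This question is invariant under mirror images. MC reduces to it: label $s_0$ alone with a fresh letter $p$, and use the formula $p\cdot\top^*\to\varphi$. This gives the result for $\A\Ab\B\E\Eb$.
\end{proof}

\begin{theorem}\label{thm:pspup}
MC for $\A\Ab\,\Bb\,\Eb$ is in $\Psp$.
\end{theorem}
\begin{proof}
We use the summaries of~\cite{BMMP17}. The \emph{summary} of $\rho$ lists $\fst(\rho)$, $\lst(\rho)$, and, for each atom $r$ of the formula, the pairs $(q,q')$ such that $\mathcal A_r$ can go from $q$ to $q'$ on $\mu(\rho)$. It has polynomial size and determines the truth of the atoms. From it and a state $s$, we can tell in polynomial time whether $\rho s$ and $s\rho$ are traces, and compute their summaries.

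Hence, for $X\in\{\A,\Ab,\Bb,\Eb\}$, the set of summaries of the traces $X$-related to $\rho$ depends only on the summary of $\rho$. Membership in this set is decided by guessing one state at a time, and so in polynomial space. The same holds for the set of summaries of traces starting at $s_0$. By induction, the truth of each subformula depends only on the summary. We evaluate $\ex X\chi$ on a summary by enumerating all candidate summaries, testing membership, and evaluating $\chi$ recursively. Each level of the recursion takes polynomial space.
\end{proof}

\section{$\AEXP$-hardness of MC for $\Ob$ and $\B\Db$}\label{sec:aexp}

In this section, we extend the lower bound of~\cite{BMMP17} for $\B\Eb$. We keep its starting problem and its idea of checking a tiling against separately generated cells. What we add is padding that absorbs the unwanted action of a modality.

An instance of the \emph{alternating multi-tiling problem} consists of an even $n>0$ in unary, a set $\Delta$ of dominoes, subsets $\Delta_{\rm in},\Delta_{\rm acc}\subseteq\Delta$, and relations $H,V,M\subseteq\Delta^2$. A \emph{table} is a map $g:[0,2^n-1]^2\to\Delta$. It is a \emph{tiling} if all pairs $(g(i,j),g(i,j+1))$ are in $H$ and all pairs $(g(i,j),g(i+1,j))$ are in $V$. A \emph{multi-tiling} is a tuple of tilings $(f_1,\dots,f_n)$ such that all pairs $(f_\ell(i,j),f_{\ell+1}(i,j))$ are in $M$, and $f_n(2^n-1,j)\in\Delta_{\rm acc}$ for some $j$. The instance is positive if
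\[
\forall w_1\exists w_2\cdots\forall w_{n-1}\exists w_n\in(\Delta_{\rm in})^{2^n}:\ \text{in some multi-tiling, each $f_\ell$ has $w_\ell$ as row $0$.}
\]
This problem is $\AEXP$-complete~\cite{BMMP17}. We may assume $\Delta_{\rm in}\neq\emptyset$.

\begin{theorem}\label{thm:aexp}
Let $X\in\{\Eb,\Db,\Ob\}$ and $Y\in\{\B,\Ob\}$. MC is $\AEXP$-hard for the fragment $\{X,Y\}$ and for its mirror image.
\end{theorem}
\begin{proof}
Put $\Delta_\ell=\Delta_{\rm in}$ for $\ell\le n$ and $\Delta_\ell=\Delta$ for $n<\ell\le2n$. Let $Q_\ell$ be $\forall$ for odd $\ell<n$, and $\exists$ otherwise. The instance is positive iff $Q_1g_1\cdots Q_{2n}g_{2n}$, with $g_\ell$ ranging over tables with values in $\Delta_\ell$, the following \emph{winning condition} holds: $(g_{n+1},\dots,g_{2n})$ is a multi-tiling, and $g_{n+\ell}$ agrees with $g_\ell$ on row $0$ for all $\ell\le n$.

We use $\Ku_\Sigma$ with initial state $\#$, where $\Sigma=\Sigma_0\cup\{@,\#\}$ and $\Sigma_0=\Delta\cup\{0,1,\$_1,\dots,\$_{2n}\}$. An \emph{entry} is a word of length $k=2n+1$ in $\f{Ent}=\Delta\{0,1\}^{2n}$, that is, a domino followed by a binary address $(i,j)$. Define
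\[
W_0=\varepsilon,\qquad W_\ell=\$_\ell\,(\Delta_\ell\{0,1\}^{2n})^+\,W_{\ell-1}\ \ (1\le\ell\le2n),\qquad W_{2n+1}=@\cdot\f{Ent}\cdot\f{Ent}\cdot W_{2n},
\]
and $\gamma_\ell=W_\ell\,\#^{2n+3-\ell}\,\#^*$. The \emph{body} of a trace satisfying $\gamma_\ell$ is its part before the first $\#$.

\emph{Choosing lists of entries.} Let $\rho$ satisfy $\gamma_{\ell-1}$ and have body $w$. We claim that the bodies of the traces that are $X$-related to $\rho$ and satisfy $\gamma_\ell$ are exactly the words of $W_\ell$ ending with $w$. Such a trace ends with $\#$, so $\Ob$ can delete only copies of $\#$. It has no other letter after a $\#$, so $\Db$ can append only copies of $\#$. Conversely, each such body is obtained while keeping the padding ($\Eb$), adding one $\#$ ($\Db$), or deleting one $\#$ ($\Ob$). This proves the claim.

For $\ell\le2n$, let $\mathsf Q_\ell\psi$ be $\ex X(\gamma_\ell\wedge\psi)$ if $Q_\ell=\exists$, and $[X](\gamma_\ell\to\psi)$ otherwise. By the claim, it quantifies over the $\ell$-th list of entries and preserves the earlier lists. Likewise, once all lists are chosen, $\f{All}(\psi)=[X](\gamma_{2n+1}\to\psi)$ quantifies over two entries $e_1,e_2$ written after $@$.

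\emph{Looking up entries.} For $h\in\{1,2\}$, $i\in[1,k]$, and $\ell\in[1,2n]$, put
\begin{align*}
P_\ell&=\#^*\,@\,\Sigma_0^*\,\$_\ell\,\f{Ent}^+, &
\f{eq}_{h,i}&=\textstyle\bigcup_{a\in\Sigma_0}\#^*\,@\,\Sigma_0^{(h-1)k+i-1}\,a\,\Sigma_0^*\,a\,\Sigma_0^{k-i},\\
\f{In}_{h,\ell}&=\textstyle\ex Y(P_\ell\wedge\bigwedge_{i=1}^k\f{eq}_{h,i}), &
\f{Addr}_\ell&=\textstyle\ex Y(P_\ell\wedge\bigwedge_{i=2}^k\f{eq}_{1,i}).
\end{align*}
Let $\rho$ satisfy $\gamma_{2n+1}$. Since $\rho$ starts with $@$, the atom $P_\ell$ lets $\Ob$ prepend only copies of $\#$. So, up to leading copies of $\#$, the traces $Y$-related to $\rho$ that satisfy $P_\ell$ are the prefixes of $\rho$ that end with an entry of the $\ell$-th list. Thus $\f{In}_{h,\ell}$ says that $e_h$ occurs in that list, and $\f{Addr}_\ell$ says that the address of $e_1$ does.

Each letter of $e_1$ and $e_2$ can be tested by an atom $\Sigma^ia\Sigma^*$. Hence equality and adjacency of their addresses, and any relation between their dominoes, have polynomial-size definitions without modalities. The formula
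\[
\f{Tab}_\ell=\f{All}\bigl(\f{Addr}_\ell\wedge(\f{In}_{1,\ell}\wedge\f{In}_{2,\ell}\wedge\text{``same address''}\to\text{``same domino''})\bigr)
\]
says that the $\ell$-th list describes a table. Let $\f{Conf}_{\ell,\ell'}$ say that $e_1$, as an entry of $g_\ell$, and $e_2$, as an entry of $g_{\ell'}$, violate one of the constraints on $H$, $V$, $M$, or row $0$ in the winning condition. Let $\f{Acc}$ say that $e_1$ has row $2^n-1$ and a domino in $\Delta_{\rm acc}$. When all lists describe tables, the winning condition is expressed by
\[
\theta_{2n+1}=\textstyle\f{All}\bigl(\bigwedge_{\ell,\ell'}\neg(\f{In}_{1,\ell}\wedge\f{In}_{2,\ell'}\wedge\f{Conf}_{\ell,\ell'})\bigr)\wedge\neg\f{All}\bigl(\neg(\f{In}_{1,2n}\wedge\f{Acc})\bigr).
\]
For $\ell\le2n$, let $\theta_\ell$ be $\f{Tab}_\ell\wedge\theta_{\ell+1}$ if $Q_\ell=\exists$, and $\f{Tab}_\ell\to\theta_{\ell+1}$ otherwise. All quantifiers have non-empty ranges and $\f{Tab}_\ell$ depends only on the $\ell$-th list, so this restricts each quantifier to tables. Therefore $\Ku_\Sigma\models\#^{2n+3}\to\mathsf Q_1\cdots\mathsf Q_{2n}\theta_1$ iff the instance is positive.

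The structure and the trace $\#^{2n+3}$ are invariant under reversal, so the mirror image of this formula gives a reduction too.
\end{proof}

\section{$\EXPSP$-hardness of MC for $\D$ and $\B\Om$}\label{sec:expspace}

In this section, we reduce from the \emph{exponential corridor tiling problem}, as was done for $\B\E$ in~\cite{BMMPS19}. We are given $n\ge1$ in unary, $\Delta,H,V$ as above, and two dominoes $d_0,d_1$. The question is whether some grid with $2^n$ columns and finitely many rows has a tiling whose first row begins with $d_0$ and whose last row ends with $d_1$. The problem is $\EXPSP$-complete (see~\cite{vEB97,BMMPS19}).

\begin{theorem}\label{thm:explow}
MC is $\EXPSP$-hard for each of $\D$, $\B\E$, $\B\Om$, and $\E\Ob$.
\end{theorem}
\begin{proof}
We use $\Ku_\Sigma$ with $\Sigma=\Delta\cup\{0,1,\triangleright,\triangleleft\}$ and initial state $\triangleright$. A \emph{cell} is a word in $C=\Delta\{0,1\}^n$, that is, a domino and a column number. Let
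\[
\f{Form}=({\triangleright}\,C^+{\triangleleft})\wedge({\triangleright}\,d_0\,0^n\,\Sigma^*)\wedge(\Sigma^*d_1\,1^n\,{\triangleleft}).
\]
Let $\f{Bad}$ say that the trace belongs to $CC^+$ and that its first cell $(d,j)$ and last cell $(d',j')$ satisfy one of the following:
\begin{itemize}
\item there are just two cells, and $j'\not\equiv j+1\pmod{2^n}$;
\item there are just two cells, $j\ne2^n-1$, and $(d,d')\notin H$;
\item $j=j'$, exactly one cell other than the last has column $2^n-1$, and $(d,d')\notin V$.
\end{itemize}
This is a polynomial-size Boolean combination of atoms. The letters of the two cells are tested by $\Sigma^ia\Sigma^*$ and $\Sigma^*a\Sigma^i$. The counting condition is $Z^*\Delta1^nZ^*C$, where $Z=\bigcup_{i=1}^n\Delta\{0,1\}^{i-1}0\{0,1\}^{n-i}$.

Consider a trace satisfying $\f{Form}$. If it has no factor of the first kind, it lists a grid row by row. Its factors of the second and third kind are then exactly the violations of $H$ and $V$. Hence $\Ku_\Sigma\models\f{Form}\to\ex\D\f{Bad}$ iff the instance is negative. This suffices, as $\EXPSP$ is closed under complement.

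A trace satisfying $\f{Bad}$ contains neither $\triangleright$ nor $\triangleleft$. So, on traces satisfying $\f{Form}$, the formula $\ex\D\f{Bad}$ is equivalent to each of $\ex\B\ex\E\f{Bad}$, $\ex\Om\ex\B\f{Bad}$, and $\ex\Ob\ex\E\f{Bad}$.
\end{proof}

\section{$\TOWER$-hardness of MC for fragments with full support}\label{sec:tower}

In this section, we prove the main lower bound.

\begin{theorem}\label{thm:tower}
If $\supp(\F)$ is full, then MC for $\F$ under homogeneity is $\TOWER$-hard.
\end{theorem}

We reduce from non-emptiness of star-free expressions, which are built from letters, $\varepsilon$, and $\emptyset$ by union, concatenation, and complement. Their equivalence problem is $\TOWER$-complete (\cite{SM73}; see \cite[Section~3.1]{Sch16}). So is non-emptiness, by taking symmetric differences. We first encode nested counters as paths. We then reason about them in an auxiliary logic, and finally translate that logic into $\F$.

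\subsection{Blocks and counters}

Fix $n\ge1$ and let $\Lambda=\mathbb Z_3\times\{0,1\}$. The two components of $c\in\Lambda$ are its \emph{colour} and its \emph{mark}. We say that $c'$ \emph{follows} $c$ if its colour is that of $c$ plus one. A \emph{type} is a word $\alpha$ over $\Lambda$ of length at most $n$, and its \emph{level} is $n-|\alpha|$.

The graph $G$ has two vertices for each type $\alpha$, the \emph{brackets} $\op_\alpha$ and $\cl_\alpha$. If $\alpha$ has level $0$, there is an edge $\op_\alpha\to\cl_\alpha$. Otherwise there are edges
\[
\op_\alpha\to\op_{\alpha c},\qquad \cl_{\alpha c}\to\op_{\alpha c'},\qquad \cl_{\alpha c}\to\cl_\alpha\qquad(c,c'\in\Lambda,\ c'\text{ follows }c).
\]
Let $S_\alpha$ be the set of brackets whose type has $\alpha$ as a prefix; here and below, a type counts as a prefix of itself.

A \emph{block} of type $\alpha$ is a path from $\op_\alpha$ to $\cl_\alpha$ within $S_\alpha$. A block of positive level has the form $\op_\alpha y_1\cdots y_m\cl_\alpha$ with $m\ge1$, where $y_i$ is a block of type $\alpha c_i$ and $c_{i+1}$ follows $c_i$. The $y_i$ are its \emph{children}, and the colour and mark of $y_i$ are those of $c_i$. A \emph{root} is a block of type $\varepsilon$. For a root $x$ and $k\le n$, let $\first_k(x)$ and $\last_k(x)$ be its first and last blocks of level $k$. Only opening brackets precede $\first_k(x)$, and only closing brackets come after $\last_k(x)$.

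\begin{definition}[Runs and counters]
A block of level $0$ is a \emph{counter} of value $0$. A block of level $k+1$ is a \emph{run} if its children are counters with consecutive values $v,v+1,\dots,v'$. It is a \emph{counter} if, in addition, $v=0$ and $v'=T_k-1$. Its value is then the number whose $i$-th binary digit is the mark of the child of value $i$.
\end{definition}

By induction on $k$, the counters of any given type of level $k$ take exactly the values in $[0,T_k-1]$.

A \emph{shape} is a list of types $(\beta c)$, or $(\beta c,\beta c')$ where $c'$ follows $c$. A \emph{piece} of that shape is a path consisting of one block, respectively two blocks, of these types. For a piece $f$, let $\wrap(f)$ be the root obtained by enclosing $f$ in one pair of brackets for each prefix of $\beta$. For a root $x$, put $\wrap(x)=x$. The colours allow us to recognize pieces from the set of brackets that occur in them.

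\begin{lemma}\label{lem:piece}
Fix a shape, and put $c'=c$ if it has length one. Let $U=S_{\beta c}\cup S_{\beta c'}$, and let $U^+$ be $U$ together with the brackets of the prefixes of $\beta$.
\begin{enumerate}
\item A path is a piece of this shape iff it stays within $U$ and contains $\op_{\beta c}$ and $\cl_{\beta c'}$.
\item A root containing a piece $f$ of this shape equals $\wrap(f)$ iff it stays within $U^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
No element of $\Lambda$ follows itself, and $c$ does not follow $c'$, since there are three colours. So $\op_{\beta c}$ has no predecessor in $U$, and $\cl_{\beta c'}$ has no successor in $U$. If $c\neq c'$, the only edge between $S_{\beta c}$ and $S_{\beta c'}$ is $\cl_{\beta c}\to\op_{\beta c'}$. This gives (1).

In a root within $U^+$, a block whose type is a proper prefix of $\beta$ has children of only one type, and hence only one child. The unique block of type $\beta$ has at most one child of each type in the shape, and no other children. This gives (2).
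\end{proof}

\subsection{An auxiliary logic}

A \emph{context} $\Gamma$ is a list of distinct variables, which denote roots. We use the same symbol for a variable and its value.

\begin{definition}[Auxiliary formulas]
The \emph{auxiliary formulas} in a context $\Gamma$ are the Boolean combinations of the following.
\begin{itemize}
\item $\occ(x,s)$, for $x$ in $\Gamma$: the bracket $s$ occurs in $x$.
\item $\exists^Lx\,\phi$ and $\exists^Rx\,\phi$, with $\phi$ in the context $x\Gamma$ and $\Gamma x$, respectively: $\phi$ holds for some root $x$.
\item $\f{Cut}^L_{x,k}(\phi_1,\phi_0)$, where $k\le n$, $\Gamma=\Gamma'x\Gamma''$, and $\phi_1,\phi_0$ are in the context $x\Gamma''$. It holds if $x$ has a suffix $p$, starting inside $\last_k(x)$ but not at its opening bracket, such that \emph{some} root ending with $p$ satisfies $\phi_1$ and \emph{no} root ending with $p$ satisfies $\phi_0$. These roots are substituted for $x$, and the variables of $\Gamma''$ keep their values.
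\item $\f{Cut}^R_{x,k}(\phi_1,\phi_0)$, with $\phi_1,\phi_0$ in the context $\Gamma'x$. It is defined symmetrically, using a prefix $p$ of $x$ that ends inside $\first_k(x)$ but not at its closing bracket, and the roots starting with $p$.
\item $\f{Zoom}^h_{x,k}\phi$, where $x$ is in $\Gamma$, $h\in\{1,2\}$, $k<n$, and $\phi$ is in the context consisting of $x$ alone. It holds if $x$ contains a piece $f$ made of $h$ blocks of level $k$ such that $\wrap(f)$ satisfies $\phi$.
\end{itemize}
\end{definition}

A \emph{term} of level $k$ is an expression $\first_k(x)$ or $\last_k(x)$.

\begin{proposition}\label{prop:arith}
For every $k\le n$, and in every context containing the variables involved, one can construct auxiliary formulas of size $2^{O(n)}$ and operator nesting depth $O(n)$ with the following meanings.
\begin{enumerate}
\item $\f{Cnt}_k(x)$: the root $x$ has exactly one block of level $k$, and this block is a counter.
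\item $t<t'$, for terms of level $k$: the value of $t$ is less than that of $t'$.
\item $\f{Bit}(u,t)$, for $k\geq1$ and terms $u,t$ of levels $k-1,k$: the child of $t$ with the same value as $u$ has mark $1$.
\end{enumerate}
In (2) and (3), correctness is required only when the terms denote counters.
\end{proposition}
\begin{proof}
Let $\f{Solo}_k(x)$ be the Boolean combination of atoms which says that, for some $\beta$ of level $k$, the type of every bracket in $x$ is a prefix or an extension of $\beta$. As in Lemma~\ref{lem:piece}(2), it holds iff $x$ has exactly one block of level $k$. For $k<n$ and $b\in\{0,1\}$, let
\[
\f{Mark}_b(\first_k(x))=\textstyle\f{Cut}^R_{x,k}\bigl(\f{Solo}_k(x)\wedge\bigvee_{\alpha c}\occ(x,\op_{\alpha c}),\ \bot\bigr),
\]
where $\alpha c$ ranges over the types of level $k$ in which $c$ has mark $b$. Every prefix considered by this cut extends to a root with just one block of level $k$, and that block must have the type of $\first_k(x)$. So the formula says that $\first_k(x)$ has mark $b$. We define $\f{Mark}_b(\last_k(x))$ symmetrically.

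We now argue by induction on $k$. For $k=0$, take $\f{Cnt}_0=\f{Solo}_0$, and let $t<t'$ be false.

Suppose that the formulas of level $k<n$ are given. We can quantify over $[0,T_k-1]$ by writing $\exists^Re\,(\f{Cnt}_k(e)\wedge\cdots)$ and using the term $\first_k(e)$. The same can be done with $\exists^L$. So every first-order property of the order on $[0,T_k-1]$ is expressible for terms of level $k$. This includes $t=t'$, $\f{Succ}(t,t')$, $\f{Min}(t)$, and $\f{Max}(t)$. Put
\begin{align*}
\f{Run}(x)&=\f{Solo}_{k+1}(x)\wedge\neg\f{Zoom}^1_{x,k}\neg\f{Cnt}_k(x)\wedge\neg\f{Zoom}^2_{x,k}\neg\f{Succ}(\first_k(x),\last_k(x)),\\
\f{Cnt}_{k+1}(x)&=\f{Run}(x)\wedge\f{Min}(\first_k(x))\wedge\f{Max}(\last_k(x)).
\end{align*}
The formula $\f{Run}(x)$ says that $x$ has exactly one block of level $k+1$ and that this block is a run. This gives (1).

For (3), consider first $t=\last_{k+1}(x)$. With a fresh variable $e$, define
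\begin{align*}
\f{Bit}(u,t)&=\exists^Re\,\bigl(\f{Cnt}_k(e)\wedge\first_k(e)=u\wedge\f{Cut}^L_{x,k+1}(\phi_1,\phi_0)\bigr),\\
\phi_b&=\f{Run}(x)\wedge\f{Max}(\last_k(x))\wedge\first_k(x)=\first_k(e)\wedge\f{Mark}_b(\first_k(x)).
\end{align*}
The variable $e$ is to the right of $x$, so it is available in $\phi_b$. Let $T=T_k$, let $t$ denote the counter $\op_\beta y_0\cdots y_{T-1}\cl_\beta$, let $v$ be the value of $u$, and let $b^*$ be the mark of $y_v$. For a suffix $p$ considered by the cut, let $J(p)$ be the set of $b\in\{0,1\}$ such that some root ending with $p$ satisfies $\phi_b$. The cut holds iff $J(p)=\{1\}$ for some $p$.
\begin{itemize}
\item \emph{If $p$ starts after the end of $y_v$, then $J(p)=\{0,1\}$.} Given $b$, let $c$ have the colour of $y_v$ and mark $b$, and let $z$ be a counter of type $\beta c$ and value $v$. Then $\wrap(\op_\beta\,z\,y_{v+1}\cdots y_{T-1}\cl_\beta)$ ends with $p$ and satisfies $\phi_b$.
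\item \emph{Otherwise, $J(p)\subseteq\{b^*\}$.} A root satisfying $\phi_b$ has exactly $T-v$ blocks of level $k$. If it ends with $p$, their closing brackets are those of $y_v,\dots,y_{T-1}$. So the first of these blocks has the type of $y_v$, and $b=b^*$.
\item \emph{If $p$ starts at the opening bracket of $y_v$, then $b^*\in J(p)$.} The root $\wrap(\op_\beta\,y_v\cdots y_{T-1}\cl_\beta)$ is a witness.
\end{itemize}
Hence the cut holds iff $b^*=1$.

For $t=\first_{k+1}(x)$, use $\exists^L$, $\f{Cut}^R$, and
\[
\phi_b=\f{Run}(x)\wedge\f{Min}(\first_k(x))\wedge\last_k(x)=\first_k(e)\wedge\f{Mark}_b(\last_k(x)).
\]
The argument is symmetric, with $v+1$ blocks in place of $T-v$.

For (2), with $i,j$ ranging over $[0,T_k-1]$, define $t<t'$ as
\[
\exists i\,\bigl(\neg\f{Bit}(i,t)\wedge\f{Bit}(i,t')\wedge\forall j\,(i<j\to(\f{Bit}(j,t)\leftrightarrow\f{Bit}(j,t')))\bigr).
\]
Each formula of level $k+1$ uses a bounded number of operators, of formulas of level $k$, and of Boolean combinations of atoms of size $2^{O(n)}$. The bounds on size and depth follow.
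\end{proof}

\begin{proposition}\label{prop:sf}
Let $r$ be a star-free expression of size $m$, alphabet included, and let $n=2m+1$. One can construct an auxiliary formula $\Phi$ in the empty context, of size $2^{O(n)}$ and operator nesting depth $O(n)$, which is true iff $r$ denotes a non-empty language.
\end{proposition}
\begin{proof}
Each operation turns deterministic automata with at most $T_j$ states into one with at most $T_j2^{T_j}\le T_{j+2}$ states. So $r$ has a deterministic automaton with at most $T_{n-1}$ states. If its language is non-empty, it contains a word of length $\ell<T_{n-1}$.

By Proposition~\ref{prop:arith}, we can quantify over the elements of $[0,T_{n-1}-1]$ and, through counters of level $n$, over its subsets. Order and membership are expressible. The formula $\Phi$ says that there are $\ell$ and sets $Z_a$, one for each letter $a$, such that each $i<\ell$ lies in exactly one $Z_a$ and $M_r(0,\ell)$ holds. Here $M_q(i,j)$ says that the positions $i,\dots,j-1$ spell a word of $q$. It is $i=j$ for $q=\varepsilon$, and $\f{Succ}(i,j)\wedge i\in Z_a$ for $q=a$. For $q=q_1q_2$, it is $\exists h\,(i\le h\le j\wedge M_{q_1}(i,h)\wedge M_{q_2}(h,j))$. The other cases are Boolean.
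\end{proof}

\subsection{Translation into a fragment with full support}

Let $d$ be the nesting depth of the non-Boolean operators in $\Phi$, and let $N=3d+4$. The structure $\Ku$ has \emph{separator} states $\#_{-N},\dots,\#_N$. For each $i\in[-N,N-1]$ it has a copy of $G$, called \emph{register} $i$, attached by edges $\#_i\to\op_\varepsilon$ and $\cl_\varepsilon\to\#_{i+1}$. The initial state is $\#_{-2}$.

For each state $s$, a proposition letter $p_s$ holds at all states except $s$. Then $\occ(s)=\neg p_s^*$ says that $s$ occurs in the trace. These are the only atoms we use, so we remain within homogeneity. A trace visits separators in increasing order. Hence it starts at $\#_a$ iff it contains $\#_a$ but no state of register $a-1$. We call this formula $\f{Start}_a$, and define $\f{End}_a$ symmetrically.

A \emph{$w$-window} is a trace from $\#_{-w}$ to $\#_w$. It holds one root in each register of $[-w,w-1]$. A \emph{$w$-placement} of a context is a strictly increasing map from its variables to $[-w+2,w-3]$, so that two registers at each end stay unused. A window and a placement together give values to the variables.

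\begin{proposition}\label{prop:trans}
Let $\supp(\F)$ be full. Let $\phi$ be a subformula of $\Phi$ at operator depth $i$, let $w=2+3i$, and fix a $w$-placement of the context of $\phi$. One can construct an $\F$ formula $\widehat\phi$ that holds on a $w$-window iff $\phi$ holds for the values given by that window.
\end{proposition}
\begin{proof}
For each of the four basic actions, fix a modality of $\F$ whose support contains it. We first control the effect of these modalities on the opposite endpoint.

\emph{Moves.} Let $X$ be the modality fixed for $\E$ (resp., $\Eb$). Put $\delta=-1$ if $\B\in\supp(X)$, $\delta=1$ if $\Bb\in\supp(X)$, and $\delta=0$ otherwise. Where the current trace is known to end at $\#_b$, we write $\f{LCut}\,\psi$ (resp., $\f{LExt}\,\psi$) for $\ex X(\f{End}_{b+\delta}\wedge\psi)$. This move deletes (resp., prepends) a non-empty word on the left. On the right, it drops register $b-1$, does nothing, or adds register $b$. Every deletion or extension on the left is possible, provided that the retained part of the old trace starts before $\#_{b-1}$; this also ensures the overlap required by $\Om$ and $\Ob$. The moves $\f{RCut}$ and $\f{RExt}$ are symmetric.

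The move $\f{RExt}$ shifts the first separator by a fixed amount in $\{-1,0,1\}$. Choose $a\in[-w-4,-w-2]$ so that it takes $\#_a$ to $\#_{-w-3}$, and put
\[
\f{Fin}\,\psi=\f{Start}_a\wedge\f{RExt}(\f{End}_{w+3}\wedge\psi),\qquad \f{Fill}\,\psi=\f{LExt}\,\f{Fin}\,\psi .
\]
Suppose that the truth of $\psi$ on $(w+3)$-windows depends only on the registers in $[-w-1,w-3]$. Then the following holds.
\begin{itemize}
\item[$(*)$] Let $\sigma$ start at or after $\#_{-w}$ but before $\#_{w-2}$, and end at $\#_b$ with $|b-w|\le1$. Then $\sigma$ satisfies $\f{Fill}\,\psi$ iff $\psi$ holds on some $(w+3)$-window containing the part of $\sigma$ up to $\#_{w-2}$.
\end{itemize}
Indeed, the first move extends $\sigma$ in an arbitrary way back to $\#_a$, and leaves the right end between $\#_{w-2}$ and $\#_{w+2}$. The second move is then a proper extension to $\#_{w+3}$, and it does not alter the registers in $[-w-1,w-3]$.

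We now define $\widehat\phi$ by induction. Boolean connectives are kept, and $\occ(x,s)$ becomes $\occ(s)$ for the copy of $s$ in the register of $x$. The arguments of the other operators are translated for $(w+3)$-windows, and the variables that remain in the context keep their registers. We treat $\exists^L$, $\f{Cut}^L$, and $\f{Zoom}$; the operators $\exists^R$ and $\f{Cut}^R$ are symmetric.

\emph{Quantifiers.} For $\phi=\exists^Lx\,\chi$, place $x$ in register $-w-1$ and let $\widehat\phi=\f{Fill}\,\widehat\chi$. This is correct by~$(*)$.

\emph{Cuts.} Let $\phi=\f{Cut}^L_{x,k}(\phi_1,\phi_0)$, with $x$ in register $j$. Let $\kappa$ say that some closing bracket of level $k$ of register $j$ occurs, but no opening bracket of level $k$ of that register does. After $\f{LCut}$, it holds iff the trace starts inside $\last_k(x)$ but not at its opening bracket. By $(*)$, we can take
\[
\widehat\phi=\f{LCut}\,(\kappa\wedge\f{Fill}\,\widehat{\phi_1}\wedge\neg\f{Fill}\,\widehat{\phi_0}).
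\]

\emph{Zooms.} Let $\phi=\f{Zoom}^h_{x,k}\chi$, with $x$ in register $j$. We take a disjunction over the shapes with $h$ types of level $k$. Fix one, and use the notation of Lemma~\ref{lem:piece} inside register $j$, with $s=\op_{\beta c}$ and $s'=\cl_{\beta c'}$. Let $\theta$ say that the trace stays within $U$ and contains $s$ and $s'$. Let $\eta$ say that all states of register $j$ in the trace belong to $U^+$, and put $\psi=\eta\wedge\widehat\chi$.

By Lemma~\ref{lem:piece}, $\theta$ defines the pieces of this shape. Moreover, a $(w+3)$-window containing such a piece $f$ satisfies $\psi$ iff its register $j$ holds $\wrap(f)$ and $\wrap(f)$ satisfies $\chi$. So we must select a piece of $x$ and extend it to a window satisfying $\psi$.

\emph{Case 1: $\F$ contains one of $\B,\E,\D$ and one of $\Bb,\Eb,\Db$.} One of
\[
\ex\D(\theta\wedge\zeta),\qquad\f{LCut}\,\ex\B(\theta\wedge\zeta),\qquad\f{RCut}\,\ex\E(\theta\wedge\zeta)
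\]
is available. Each says that $\zeta$ holds on some piece of $x$ of the given shape, since a cut move adds nothing to register $j$. For $\zeta$ we take $\ex\Db(\f{Start}_{-w-3}\wedge\f{End}_{w+3}\wedge\psi)$, or $\ex\Eb\f{Fin}\,\psi$, or the symmetric formula with $\ex\Bb$. Each says that the piece extends to a $(w+3)$-window satisfying $\psi$.

\emph{Case 2: otherwise.} Since the support is full, $\F$ contains both $\Om$ and $\Ob$. We take
\[
\f{LCut}\,\Bigl([\Ob]\occ(s)\wedge\ex\Ob\bigl(\eta\wedge\occ(s)\wedge\occ(s')\wedge\neg\occ(\cl_\beta)\wedge\f{Fin}\,\psi\bigr)\Bigr).
\]
Suppose that $x$ contains a piece $f$ of the given shape such that $\wrap(f)$ satisfies $\chi$. Cut the window so that it starts with $f$. Then $[\Ob]\occ(s)$ holds. With $\ex\Ob$, keep $f$ and prepend a path from $\#_a$ that ends with the opening brackets added by $\wrap$. The resulting trace satisfies the inner conjunction.

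Conversely, suppose that the formula holds on a window $\rho$. Let $\rho_1$ be the trace chosen by $\f{LCut}$, and let $\rho_2=uv$ be the one chosen by $\ex\Ob$, where $v$ is a proper prefix of $\rho_1$, $|v|\ge2$, and $u\neq\varepsilon$. The trace $\rho_2$ starts at $\#_a$. By $\eta$, it descends directly to $\op_\beta$ in register $j$. It avoids $\cl_\beta$, so it stays within $U$ from there on. By Lemma~\ref{lem:piece}(1), it ends with a piece $f$, whose first state is the only occurrence of $s$ in $\rho_2$. By $\f{Fin}\,\psi$, the root $\wrap(f)$ satisfies $\chi$.

It remains to show that $f$ occurs in $x$. The word $v$ ends in register $j$, so it is a factor of $\rho$. If $v$ contains $s$, then $f$ is a suffix of $v$, and we are done. Otherwise, let $q$ be any predecessor of $\fst(v)$ in $\Ku$. The trace $qv$ is $\Ob$-related to $\rho_1$, so $[\Ob]\occ(s)$ forces $q=s$. Hence $v$ is preceded by $s$ both in $\rho$ and in $\rho_2$, and $f=sv$ is a factor of $\rho$.
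\end{proof}

Since $2$-windows exist, $\Ku\models\f{End}_2\to\widehat\Phi$ iff $\Phi$ is true. The structure has $2^{O(n)}$ states. Each of the $O(n)$ nested operators multiplies the size of the translation by $2^{O(n)}$, so the instance is built in time $2^{O(n^2)}$. With Proposition~\ref{prop:sf}, this proves Theorem~\ref{thm:tower}.

\section{A fixed Kripke structure and the classification}\label{sec:final}

In this section, we complete the proof of Theorem~\ref{thm:main}. MC is $\Psp$-hard without any modality~\cite{SEFM17}: a regular expression $r$ over $\Sigma$ is universal iff $\Ku_{\Sigma\cup\{\triangleright,\triangleleft\}}$, with initial state $\triangleright$, satisfies $({\triangleright}\Sigma^*{\triangleleft})\to({\triangleright}\,r\,{\triangleleft})$, and universality is $\Psp$-complete~\cite{SM73}.

Call an instance of MC \emph{robust} if it does not use $\A,\Ab,\Lm,\Lb$, and its answer is unchanged when one-state traces are discarded, both as initial traces and as targets of modalities. The instance just given and those of Sections~\ref{sec:aexp}--\ref{sec:tower} are robust. Each formula is an implication whose premise fails on the one-state initial trace. The operators $\ex\B,\ex\E,\ex\D$ are applied only to formulas that fail on one-state traces, and the other modalities never lead to such traces.

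\begin{proposition}\label{prop:two}
A robust instance $(\Ku,\varphi)$ can be transformed in polynomial time into an equivalent instance $(\Ku_2,\varphi')$ with the same modalities.
\end{proposition}
\begin{proof}
Number the transitions of $\Ku$ from $1$ to $|R|$. The \emph{code} of a trace with transitions $e_1,\dots,e_m$, where $m\ge1$, is $10^{e_1}10^{e_2}\cdots10^{e_m}1$. A word is a code iff it belongs to $(\bigcup_e10^e)^+1$ and has no factor $10^e10^{e'}1$ in which the target of $e$ differs from the source of $e'$. Let $\f{Code}$ express this without modalities.

The positions of a trace correspond to the occurrences of $1$ in its code. So the factors of the code that have length at least two and begin and end with $1$ are the codes of the subtraces with at least two states. It follows that, for each of the eight modalities concerned, two codes are related iff the traces they encode are.

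For an atom $r$ and a state $s$, the right derivative $\{w\mid w\cdot\mu(s)\in\mathcal L(r)\}$ has a regular expression of quadratic size. In it, replace each propositional formula by the union of the words $10^e$ such that the source of $e$ satisfies that formula. Append $1$, and call the result $r_s$. A trace with at least two states satisfies $r$ iff, for some $s$, its code satisfies $r_s$ and ends with $10^e1$ for a transition $e$ into $s$.

Replace each atom of $\varphi$ by this condition, and recursively replace each $\ex X\psi$ by $\ex X(\f{Code}\wedge\psi)$. Finally, add the premise that the trace is a code whose first transition leaves $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bounds.} By~\eqref{eq:def}, an $\F$ formula can be rewritten in linear time using only $\A$, $\Ab$, and the modalities in $\supp(\F)$.

In case~1 we use automata, as in~\cite{SEFM17}. For each subformula we build a nondeterministic automaton over $S$ that accepts the traces satisfying it. Conjunction and the modalities $\A,\Ab,\B,\Bb,\E,\Eb$ have polynomial cost in the given automata and $\Ku$, and negation costs one exponential. The total time is a tower of height $O(|\varphi|)$ over the input size, so the problem is in $\TOWER$.

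In case~2 the support omits $\Bb$ or $\Eb$, and Theorem~\ref{thm:expup} applies. In case~3 it omits $\B$ or $\E$, and the bound of~\cite{BMMP17} applies. In case~4 it is contained in $\{\B,\Bb\}$, $\{\E,\Eb\}$, or $\{\Bb,\Eb\}$, and we use~\cite{SEFM17} or Theorem~\ref{thm:pspup}.

\emph{Lower bounds.} Case~1 is Theorem~\ref{thm:tower}. In case~2, either $\D\in\F$, or $\F$ contains one of $\B,\Ob$ and one of $\E,\Om$. It cannot contain both $\Om$ and $\Ob$, since the support is not full. So Theorem~\ref{thm:explow} applies. In case~3, $\D\notin\F$. If $\supp(\F)\supseteq\{\B,\Eb\}$, then $\F$ contains one of $\B,\Ob$ and one of $\Eb,\Db,\Ob$; the other possibility is the mirror image. So Theorem~\ref{thm:aexp} applies. Case~4 was treated at the beginning of this section.

Proposition~\ref{prop:two} transfers all lower bounds to $\Ku_2$. The statement about homogeneity follows from Theorem~\ref{thm:tower} and the upper bounds, since $\Psp\subseteq\AEXP\subseteq\EXPSP$.
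\end{proof}

\section{Conclusions and future work}

We have shown that state-based MC with regular expressions takes exactly four levels of complexity over the fragments of $\HS$, and that the support of a fragment determines its level. The two fragments of~\cite{BMMP17}, together with the modalities they define, are the largest ones at the $\AEXP$ level, and a single \emph{overlaps} modality already reaches that level.

Under homogeneity, our results locate the boundary of elementary complexity, but they do not give the exact complexity of every elementary fragment. The support cannot be the right invariant for that purpose: $\D$ and $\B\E$ have the same support, yet the first is $\Psp$-complete~\cite{BMMPS22} and the second is $\EXPSP$-hard~\cite{BMMPS19}. For fragments with full support, a natural next question is how the height of the tower depends on the number of alternations between left and right extensions.

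\end{document}
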